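\documentclass{article}

\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\la}{\lambda}
\newcommand{\ze}{\zeta}
\newcommand{\ep}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\fp}{\mathfrak{p}}

\begin{document}

\title{Existence and classification of generalized strong external difference families with three subsets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Generalized strong external difference families (GSEDFs) were defined by Paterson and Stinson in their study of optimal strong algebraic manipulation detection codes. A GSEDF with three subsets is the same as a partition of an abelian group into three difference sets. We determine the orders for which such a family exists: they are exactly the prime powers congruent to $3$ modulo $4$. We classify these families in cyclic groups, showing that the order must be prime and that, up to translation, the subsets are $\{0\}$, the quadratic residues and the quadratic nonresidues. For noncyclic groups we obtain further restrictions, which imply that every example of order less than $23^3$ comes from a skew Hadamard difference set. We also give a necessary condition of Bruck--Ryser--Chowla type for a mosaic of three symmetric designs.
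\end{abstract}

\section{Introduction}
\label{sec-intro}

Throughout, $G$ is a multiplicatively written abelian group of order $v$. We identify a subset of $G$ with the sum of its elements in the group ring $\Z[G]$. For $A=\sum a_g g \in \Z[G]$ and an integer $t$, we put $A^{(t)}=\sum a_g g^t$. Pairwise disjoint nonempty subsets $D_1,\dots,D_m$ of $G$, of sizes $k_1,\dots,k_m$, form a $(v,m;k_1,\dots,k_m;\la_1,\dots,\la_m)$-\emph{generalized strong external difference family} (GSEDF) if
\begin{equation}\label{eqn-def}
D_j\sum_{i\ne j}D_i^{(-1)}=\la_j(G-1) \quad \mbox{for $1\le j\le m$},
\end{equation}
where the $\la_j$ are positive integers. Counting the terms on each side gives
\begin{equation}\label{eqn-counting}
k_j\sum_{i\ne j}k_i=\la_j(v-1).
\end{equation}
A \emph{translate} $\{gD_1,\dots,gD_m\}$ of a GSEDF is a GSEDF with the same parameters.

Algebraic manipulation detection codes were introduced in \cite{CDF} for use in robust secret sharing and fuzzy extractors. Paterson and Stinson \cite{PS} defined GSEDFs in order to describe the strong codes that are optimal with respect to a random attack. Here $m$ is the number of sources of the code. When all the $k_j$ are equal, a GSEDF is a strong external difference family. Such families have been studied by means of characters in \cite{MS,JL}, and for $m=3$ only the trivial one exists \cite{MS}. Once the sizes are allowed to differ, however, there are infinitely many examples with $m=3$.

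A subset $D$ of $G$ is a \emph{difference set} if $DD^{(-1)}$ is an integer combination of $1$ and $G$. We allow $|D|=1$. A difference set $S$ is \emph{skew Hadamard} if $1+S+S^{(-1)}=G$. The first part of the following proposition shows that $\{\{1\},S,S^{(-1)}\}$ is then a GSEDF. We say that this GSEDF and its translates have \emph{skew type}.

\begin{proposition}\label{prop-known}
\mbox{}
\begin{enumerate}[(1)]
\item A partition of $G$ into $m \ge 2$ subsets is a GSEDF if and only if each subset is a difference set {\rm\cite{PS}}.
\item The subsets of a GSEDF with $m=3$ partition $G$ {\rm\cite{LNC}}.
\item If $q\equiv3\pmod4$ is a prime power, then the nonzero squares of $\F_q$ form a skew Hadamard difference set in the additive group of $\F_q$ {\rm\cite{Paley}}.
\item If $G$ contains a skew Hadamard difference set, then $v$ is a prime power congruent to $3$ modulo $4$ {\rm\cite{Johnson,CM}}.
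\end{enumerate}
\end{proposition}

The existence problem for $m=3$ was taken up by Lu, Niu and Cao \cite{LNC}. After proving Proposition~\ref{prop-known}~(2), they examined the parameter sets of small order one at a time, using known nonexistence results for individual difference sets. A GSEDF with $m=3$ in which some $k_j$ equals $1$ has skew type (Corollary~\ref{cor-singleton}), so Proposition~\ref{prop-known}~(4) determines the possible orders in that case. This disposes of the cases $v\in\{15,35,63,99\}$ with $k_1=1$ that are listed as open in~\cite{LNC}.

The substance of the problem is therefore the case in which every $k_j$ exceeds~$1$. Infinitely many such parameter sets satisfy \eqref{eqn-counting}, for instance
\begin{equation}\label{eqn-family}
(v;k_1,k_2,k_3)=(8s^2-1;\ 2s^2-s,\ 2s^2+s,\ 4s^2-1) \quad\mbox{for $s\ge2$}.
\end{equation}
The same problem arises in design theory, because a partition of a group into difference sets develops into a mosaic of symmetric designs \cite{GGP}. The related tilings of \cite{CKZ} are the partitions consisting of $\{1\}$ and of difference sets having a common size.

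Our main result determines all possible orders, and gives a complete classification in cyclic groups. No assumption is made on the sizes of the subsets.

\begin{theorem}\label{thm-main}
\mbox{}
\begin{enumerate}[(1)]
\item A GSEDF with $m=3$ exists in some abelian group of order $v$ if and only if $v$ is a prime power congruent to $3$ modulo $4$.
\item A GSEDF with $m=3$ exists in $\Z_v$ if and only if $v$ is a prime congruent to $3$ modulo $4$. Every such GSEDF is a translate of the one formed by $\{0\}$, the quadratic residues and the quadratic nonresidues.
\end{enumerate}
\end{theorem}

In Section~\ref{sec-char}, we attach to a GSEDF with $m=3$ a group ring element that has only two nonprincipal character values. In Section~\ref{sec-order}, we use this element to prove Theorem~\ref{thm-main}~(1). In Section~\ref{sec-cyclic}, we reduce the cyclic case to a question about three-valued polynomials over $\F_p$ and prove Theorem~\ref{thm-main}~(2). In Section~\ref{sec-further}, we derive further restrictions for noncyclic groups, where we do not obtain a full classification, and for mosaics.

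\section{Character values}
\label{sec-char}

We write $\chi_0$ for the principal character of $G$, and $\ze_n$ for $e^{2\pi i/n}$. The coefficients of $A=\sum a_g g\in\Q[G]$ are recovered from its character values by Fourier inversion, and satisfy Parseval's identity:
\begin{equation}\label{eqn-fourier}
a_g=\frac1v\sum_\chi\chi(A)\ol{\chi(g)}, \qquad \sum_{g \in G} a_g^2=\frac1v\sum_\chi|\chi(A)|^2.
\end{equation}

From here until the end of Section~\ref{subsec-noncyclic}, let $\{D_1,D_2,D_3\}$ be a $(v,3;k_1,k_2,k_3;\la_1,\la_2,\la_3)$-GSEDF in $G$. For $i \ne j$, put
\[
\mu_{ij}=\frac{k_ik_j}{v-1}.
\]
By \eqref{eqn-counting}, whenever $\{i,j,l\}=\{1,2,3\}$ we have
\begin{equation}\label{eqn-mu}
\la_i=\mu_{ij}+\mu_{il} \quad\mbox{and}\quad 2\mu_{ij}=\la_i+\la_j-\la_l\in\Z.
\end{equation}

The first lemma contains Proposition~\ref{prop-known}~(2). We include a proof because we need the accompanying identities. The step in which each $\chi(D_j)$ is written as a real multiple of $\chi(D_1+D_2+D_3)$ comes from the analysis of strong external difference families in \cite{MS} and \cite[Section~2]{JL}.

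\begin{lemma}\label{lem-partition}
We have $D_1+D_2+D_3=G$. For every nonprincipal character $\chi$ and all $i\ne j$,
\begin{equation}\label{eqn-gram}
|\chi(D_j)|^2=\la_j \quad\mbox{and}\quad \mathrm{Re}\big(\chi(D_i)\ol{\chi(D_j)}\big)=-\mu_{ij}.
\end{equation}
\end{lemma}
\begin{proof}
Let $z_j=\chi(D_j)$ and $z=z_1+z_2+z_3$. By \eqref{eqn-def},
\begin{equation}\label{eqn-zj}
z_j(\ol{z}-\ol{z_j})=-\la_j \quad\mbox{for $j=1,2,3$}.
\end{equation}
The real parts of these equations form a nonsingular linear system for the three numbers $\mathrm{Re}(z_i\ol{z_j})$. By \eqref{eqn-mu}, its solution is $\mathrm{Re}(z_i\ol{z_j})=-\mu_{ij}$.

Assume that $z\ne0$. By \eqref{eqn-zj}, each $z_j\ol{z}$ is real, so $z_j=\alpha_jz$ with $\alpha_j$ real. Then $\alpha_1\alpha_2$, $\alpha_1\alpha_3$ and $\alpha_2\alpha_3$ are all negative, although their product is a square. Hence $z=0$, and \eqref{eqn-zj} gives $|z_j|^2=\la_j$. Since $z=0$ for every nonprincipal $\chi$, the nonempty subset $D_1+D_2+D_3$ has constant coefficients by \eqref{eqn-fourier}, and so equals $G$.
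\end{proof}

By \eqref{eqn-gram}, the number $\chi(D_1)\ol{\chi(D_2)}$ is a root of $X^2+2\mu_{12}X+\la_1\la_2$, a polynomial that does not depend on the nonprincipal character $\chi$. To record which root occurs, define
\[
U=D_1D_2^{(-1)}-D_2D_1^{(-1)}=\sum_{g\in G}u_gg
\quad\mbox{and}\quad
\Delta=\frac{4k_1k_2k_3v}{(v-1)^2}.
\]
Note that $u_{g^{-1}}=-u_g$ for all $g$. In particular, the coefficient of the identity in $U$ is $0$, and $\chi_0(U)=0$.

\begin{lemma}\label{lem-U}
\mbox{}
\begin{enumerate}[(1)]
\item $\Delta$ is a positive integer, and $\chi(U)^2=-\Delta$ for every nonprincipal character $\chi$.
\item For $j=1,2,3$ and every $x\in D_j$, we have $\sum_{y\in D_j}u_{xy^{-1}}=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\chi$ be nonprincipal and write $z_j=\chi(D_j)$.
\begin{enumerate}[(1)]
\item By \eqref{eqn-gram} we have $\chi(U)^2=(z_1\ol{z_2}-z_2\ol{z_1})^2=4\mu_{12}^2-4\la_1\la_2$, which is an integer by \eqref{eqn-mu}. Moreover, \eqref{eqn-mu} and $k_1+k_2+k_3=v$ give
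\[
\la_1\la_2-\mu_{12}^2=\mu_{12}\mu_{13}+\mu_{12}\mu_{23}+\mu_{13}\mu_{23}=\frac{k_1k_2k_3v}{(v-1)^2}.
\]
\item Using $\chi(U)=-2\mu_{12}-2z_2\ol{z_1}$ and $z_1+z_2+z_3=0$, we find
\[
\chi(UD_1)=-2\mu_{12}z_1-2\la_1z_2=2\mu_{12}z_3-2\mu_{13}z_2.
\]
Also $\chi_0(UD_1)=0=2\mu_{12}k_3-2\mu_{13}k_2$. Therefore
\[
UD_1=2\mu_{12}D_3-2\mu_{13}D_2,
\]
and the coefficient of $x\in D_1$ gives the result for $j=1$. Substituting $D_3=G-D_1-D_2$ shows that $D_2D_3^{(-1)}-D_3D_2^{(-1)}=U$. Thus $U$ is unchanged by a cyclic permutation of the three subsets, and the cases $j=2,3$ follow. \qedhere
\end{enumerate}
\end{proof}

\begin{corollary}\label{cor-singleton}
If some $k_j$ equals $1$, then the GSEDF has skew type.
\end{corollary}
\begin{proof}
After relabelling and translating, $D_1=\{1\}$. The integer $2\mu_{12}=2k_2/(v-1)$ lies strictly between $0$ and $2$, so $k_2=(v-1)/2$. By \eqref{eqn-gram}, $\chi(D_2+D_2^{(-1)})=-1$ for every nonprincipal $\chi$. Hence $1+D_2+D_2^{(-1)}=G$ and $D_3=D_2^{(-1)}$. The subset $D_2$ is a difference set by \eqref{eqn-gram}.
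\end{proof}

\section{The order of the group}
\label{sec-order}

In this section we prove the following necessary conditions. The opening step of the proof, which locates a quadratic field inside $\Q(\ze_p)$, extends the classical argument for skew Hadamard difference sets \cite{Johnson,CM}.

\begin{theorem}\label{thm-order}
The order of $G$ is $v=p^d$, where $p\equiv3\pmod4$ is prime and $d$ is odd. The sizes $k_1,k_2,k_3$ are odd, and their product is a square. Furthermore, $u_g\ne0$ for every $g\ne1$.
\end{theorem}
\begin{proof}
Let $p$ be any prime divisor of $v$, and take a character $\chi$ of order $p$. By Lemma~\ref{lem-U}~(1), the field $\Q(\ze_p)$ contains $\sqrt{-\Delta}$. This field has an imaginary quadratic subfield only if $p\equiv3\pmod4$, and the subfield is then $\Q(\sqrt{-p})$. Hence $p\equiv3\pmod4$ and
\[
\Delta=pw^2 \quad\mbox{for some positive integer $w$}.
\]
Thus $p$ is the squarefree part of $\Delta$. It is therefore the only prime divisor of $v$, say $v=p^d$.

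For each nonprincipal $\chi$ we can now write $\chi(U)=\ep_\chi w\sqrt{-p}$, where $\ep_\chi=\pm1$. Let $g\ne1$. By \eqref{eqn-fourier},
\[
\frac{vu_g}{w}=\sqrt{-p}\sum_{\chi\ne\chi_0}\ep_\chi\ol{\chi(g)}.
\]
The right side lies in $\Z[\ze_v]$, and we reduce it modulo $2$. We have $\sqrt{-p}\equiv1$ because $(1+\sqrt{-p})/2$ is an algebraic integer. We also have $\ep_\chi\equiv1$ and $\sum_{\chi\ne\chi_0}\ol{\chi(g)}=-1$. The right side is therefore congruent to $1$ modulo $2$. The left side is rational, so
\begin{equation}\label{eqn-odd}
vu_g/w \mbox{ is an odd integer for every $g\ne1$}.
\end{equation}
In particular, $u_g\ne0$.

Multiply the identity of Lemma~\ref{lem-U}~(2) by $v/w$. The term $y=x$ vanishes, so by \eqref{eqn-odd} we obtain $k_j-1$ odd integers with sum $0$. Hence each $k_j$ is odd.

By \eqref{eqn-mu}, the even number $v-1$ divides $2k_1k_2$. Since $k_1k_2$ is odd, it follows that $v\equiv3\pmod4$, and so $d$ is odd. Finally, $\Delta/v=w^2/p^{d-1}$ is then the square of a rational number, so the definition of $\Delta$ shows that $k_1k_2k_3$ is a square.
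\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}~(1)]
Necessity is part of Theorem~\ref{thm-order}. Sufficiency follows from Proposition~\ref{prop-known}~(1) and~(3).
\end{proof}

\begin{example}\label{ex-order}
Theorem~\ref{thm-order} excludes the parameters \eqref{eqn-family} whenever $s$ is even or $8s^2-1$ is not a prime power. It does not exclude $(v;k_1,k_2,k_3)=(71;15,21,35)$ or $(79;13,27,39)$. A different argument is therefore needed even for groups of prime order.
\end{example}

\section{Cyclic groups}
\label{sec-cyclic}

Let $v=p^d$ as in Theorem~\ref{thm-order}, and let $\fp=(1-\ze_v)$ be the unique prime ideal of $\Z[\ze_v]$ above~$p$. Put $a_i=k_i/\gcd(k_1,k_2)$ for $i=1,2$, and define
\[
E=a_2D_1-a_1D_2.
\]
The coefficients of $E$ on $D_1$, $D_2$, $D_3$ are $a_2$, $-a_1$, $0$, respectively. Since $\gcd(a_1,a_2)=1$, these three numbers are not all congruent modulo $p$. The character values of $E$ are nevertheless highly divisible by $\fp$.

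\begin{lemma}\label{lem-E}
For every nonprincipal character $\chi$, the number $\chi(E)^2$ is divisible by $v$ in $\Z[\ze_v]$.
\end{lemma}
\begin{proof}
By \eqref{eqn-gram} and $\la_j=k_j(v-k_j)/(v-1)$,
\[
|\chi(k_2D_1-k_1D_2)|^2=k_2^2\la_1+k_1^2\la_2+2k_1k_2\mu_{12}=\frac{k_1k_2(k_1+k_2)v}{v-1}.
\]
Hence $(v-1)|\chi(E)|^2=a_1a_2(k_1+k_2)v$, so $v$ divides $\chi(E)\ol{\chi(E)}$. The ideal $(v)$ is a power of $\fp$, and $\fp$ is fixed by complex conjugation. Thus $\chi(E)$ and $\ol{\chi(E)}$ have the same $\fp$-adic valuation, and the result follows.
\end{proof}

We also require a special case of the theory of polynomials with minimal value sets, due to Carlitz, Lewis, Mills and Straus \cite{CLMS}. We give a direct proof.

\begin{lemma}\label{lem-poly}
Let $p>3$ be prime. Suppose that $f\in\F_p[X]$ has degree at most $(p-1)/2$ and takes exactly three values on $\F_p$. Then $f=c(X-\beta)^{(p-1)/2}+c'$ for some $c,c',\beta\in\F_p$ with $c\ne0$.
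\end{lemma}
\begin{proof}
Let $\delta=\deg f$. By adding a constant to $f$, we may assume that its three values sum to $0$. They are then the roots of a polynomial $Y^3+aY+b$, so
\begin{equation}\label{eqn-cubic}
f^3+af+b=(X^p-X)Q
\end{equation}
for some nonzero $Q\in\F_p[X]$. We have $\deg Q=3\delta-p$. Since $p\ne3$ and $2\delta\le p-1$, this gives $1\le\deg Q\le\delta-1$.

Differentiating \eqref{eqn-cubic} gives $(3f^2+a)f'=(X^p-X)Q'-Q$. Multiply by $Q$ and use \eqref{eqn-cubic} again to obtain
\[
f^2(fQ'-3f'Q)=Q^2+af'Q-(af+b)Q'.
\]
The right side has degree less than $2\delta=\deg f^2$. Hence $fQ'=3f'Q$, which says that the rational function $f^3/Q$ has derivative $0$.

Write $f^3/Q=A/B$ in lowest terms. Then $A'B=AB'$, so $B$ divides $B'$ and therefore $B'=0$. As $\deg B<p$, the polynomial $B$ is constant. Thus $f^3/Q$ is a polynomial with derivative $0$, and by \eqref{eqn-cubic} it is monic of degree $p$. Consequently
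\[
f^3=(X^p-\beta)Q=(X-\beta)^pQ \quad\mbox{for some $\beta\in\F_p$},
\]
and subtracting this from \eqref{eqn-cubic} gives
\[
af+b=-(X-\beta)Q.
\]
The nonconstant polynomial $Q$ has a root in the algebraic closure of $\F_p$. By the first of these two equations it is a root of $f$, and the second then gives $b=0$. Eliminating $Q$ now yields $f^2=-a(X-\beta)^{p-1}$, so $f$ is a nonzero constant multiple of $(X-\beta)^{(p-1)/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}~(2)]
The stated examples exist by Proposition~\ref{prop-known}~(1) and~(3). Conversely, let $G=\langle h\rangle$ be cyclic, and let $\chi$ be the character with $\chi(h)=\ze_v$. By Theorem~\ref{thm-order}, there are two cases.

\begin{description}
\item[Case 1: $d\ge3$.]
By Lemma~\ref{lem-E}, we have $\chi(E)\equiv0\pmod p$. We argue as in the proof of Ma's Lemma \cite{Ma}. The homomorphism $\chi:\Z[G]\to\Z[\ze_v]$ is onto. Its kernel is generated by the value at $h$ of the $v$-th cyclotomic polynomial, and this value is the subgroup $P$ of order $p$. Hence
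\[
E=pY_1+PY_2 \quad\mbox{for some $Y_1,Y_2\in\Z[G]$},
\]
so the coefficients of $E$ are constant modulo $p$ on each coset of $P$. One of the numbers $a_2,-a_1,0$ is incongruent modulo $p$ to both of the others. The corresponding subset $D_j$ is therefore a union of cosets of $P$. This gives $\chi(D_j)=0$, contrary to \eqref{eqn-gram}.

\item[Case 2: $d=1$.]
If $p=3$, then all three subsets are singletons and the result holds. Let $p>3$, put $n=(p-1)/2$, and write $E=\sum_{x=0}^{p-1}e_xh^x$. Since $(p)=\fp^{2n}$, Lemma~\ref{lem-E} gives $\chi(E)\in\fp^n$. Now $\Z[\ze_p]/\fp^n\cong\F_p[X]/((X-1)^n)$, with $\ze_p$ corresponding to $X$. Thus $(X-1)^n$ divides $\sum_xe_xX^x$ in $\F_p[X]$. Expanding in powers of $X-1$ shows that $\sum_xe_x\binom{x}{j}\equiv0\pmod p$ for $0\le j<n$. Equivalently,
\[
\sum_{x}e_xx^j=0 \quad\mbox{in $\F_p$ for $0\le j<n$},
\]
where $0^0=1$. It follows that the polynomial
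\[
f(X)=\sum_{x}e_x\big(1-(X-x)^{p-1}\big)=\sum_xe_x-\sum_{j=0}^{p-1}\Big(\sum_xe_xx^j\Big)X^{p-1-j}
\]
in $\F_p[X]$ has degree at most $n$. It satisfies $f(x)=e_x$ for all $x\in\F_p$, so it is nonconstant and takes each value at most $n$ times. Because $2n<p$, it takes at least three values. Hence $a_2,-a_1,0$ are distinct modulo $p$, and the subsets $D_1,D_2,D_3$ correspond to the three level sets of $f$.

By Lemma~\ref{lem-poly}, we have $f=c(X-\beta)^n+c'$ with $c \ne 0$. By Euler's criterion, the level sets of this polynomial are the translates by $\beta$ of $\{0\}$, the quadratic residues and the quadratic nonresidues. \qedhere
\end{description}
\end{proof}

\section{Further restrictions}
\label{sec-further}

\subsection{Noncyclic groups}
\label{subsec-noncyclic}

We continue to write $v=p^d$, with $G$ an arbitrary abelian group. We first show that $U$ gives rise to a skew Hadamard difference set whenever the sizes are coprime to $p$, whether or not the GSEDF has skew type. In that case, known restrictions such as the exponent bound of Chen, Xiang and Sehgal \cite{CXS} apply to $G$.

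\begin{theorem}\label{thm-skew}
If $p\nmid k_1k_2k_3$, then $S=\{g\in G\mid u_g>0\}$ is a skew Hadamard difference set.
\end{theorem}
\begin{proof}
By hypothesis, $p^d$ is the exact power of $p$ dividing $\Delta=pw^2$. Hence $w=cp^{(d-1)/2}$ for an integer $c$ coprime to $p$, and $\Delta=c^2v$. By \eqref{eqn-odd}, each $u_g$ with $g\ne1$ is a nonzero multiple of~$c$. On the other hand, \eqref{eqn-fourier} gives $\sum_gu_g^2=c^2(v-1)$. Therefore $u_g=\pm c$ for all $g\ne1$. It follows that $1+S+S^{(-1)}=G$ and $U=c(S-S^{(-1)})$. Thus $\chi(S)=(-1\pm\sqrt{-v})/2$ for every nonprincipal $\chi$, and so $S$ is a difference set.
\end{proof}

A GSEDF of skew type has $\la_j=1$ for some $j$. The next result is a converse, proved by the usual method for multipliers of difference sets (see \cite[Chapter~VI]{BJL}).

\begin{theorem}\label{thm-coprime}
Suppose that $p>3$ and $\gcd(\la_1,\la_2,\la_3)=1$. Then the GSEDF has skew type.
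\end{theorem}
\begin{proof}
Choose integers $b_j$ with $\sum_jb_j\la_j=1$. From $\la_j(v-1)=k_j(v-k_j)$ we obtain $\la_j\equiv k_j^2\pmod v$, so we may assume that $p\nmid k_1$. After a translation, the product of the elements of $D_1$ is the identity.

Let $K=\Q(\sqrt{-p})$. For nonprincipal $\chi$ we have
\begin{equation}\label{eqn-ratio}
\frac{\chi(D_1)}{\chi(D_2)}=\frac{\chi(U)-2\mu_{12}}{2\la_2}
\quad\mbox{and}\quad \chi(D_3)=-\chi(D_1)-\chi(D_2).
\end{equation}
The ratios $\chi(D_i)/\chi(D_j)$ therefore lie in $K$ and depend only on the sign $\ep_\chi$.

Let $t$ be an integer that is a nonzero square modulo $p$. The automorphism $\sigma_t:\ze_v\mapsto\ze_v^t$ fixes $K$, so $\rho_\chi=\chi(D_j^{(t)})/\chi(D_j)$ is independent of $j$. It has modulus $1$ by \eqref{eqn-gram}. The element $F=\sum_jb_jD_j^{(t)}D_j^{(-1)}$ satisfies $\chi(F)=\rho_\chi$ for nonprincipal $\chi$, and $\chi_0(F)=\sum_jb_jk_j^2\equiv1\pmod v$. After subtracting an integer multiple of $G$ from $F$, we have $\chi_0(F)=1$. Parseval's identity now shows that $F$ is a single group element $g$. Hence $D_j^{(t)}=gD_j$ for each $j$. Taking the product of the elements on both sides for $j=1$ gives $g^{k_1}=1$, so $g=1$. The automorphisms $\sigma_t$ make up the Galois group of $\Q(\ze_v)$ over $K$, and we conclude that every $\chi(D_j)$ lies in $K$.

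Next let $\chi,\chi'$ be nonprincipal with $\ep_\chi=\ep_{\chi'}$. By \eqref{eqn-ratio}, the ratio $\theta=\chi'(D_j)/\chi(D_j)$ is independent of $j$. It has modulus $1$, and it equals the algebraic integer $\sum_jb_j\chi'(D_j)\ol{\chi(D_j)}$ of~$K$. Since $p>3$, this gives $\theta=\pm1$. But $\chi(D_1)\equiv\chi'(D_1)\equiv k_1\not\equiv0\pmod\fp$, so $\theta=1$.

Thus $\chi(D_j)$ depends only on $\ep_\chi$. As $\ep_{\ol\chi}=-\ep_\chi$, it follows from \eqref{eqn-fourier} that
\[
D_j=x_j+y_jU+c_jG \quad\mbox{for some $x_j,y_j,c_j\in\Q$}.
\]
Recall that $u_{g^{-1}}=-u_g\ne0$ for $g\ne1$. If $y_j\ne0$, then $D_j$ contains exactly one of $g$ and $g^{-1}$. This cannot hold for three disjoint subsets, so $y_j=0$ for some $j$. That subset contains all or none of the nonidentity elements. Since $1\le k_j\le v-2$, it equals $\{1\}$, and Corollary~\ref{cor-singleton} applies.
\end{proof}

\begin{corollary}\label{cor-small}
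Every GSEDF with $m=3$ in an abelian group of order less than $23^3=12167$ has skew type.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm-main} and Corollary~\ref{cor-singleton}, it suffices to show that some $k_j$ equals $1$ when
\[
v\in\{27,243,343,1331,2187,6859\}.
\]
Assume that no $k_j$ equals $1$. Let $r$ be a power of an odd prime exactly dividing $v-1$. By \eqref{eqn-counting}, each $k_j$ is congruent to $0$ or $1$ modulo $r$. Since $k_1+k_2+k_3\equiv1\pmod r$, exactly one $k_j$ is congruent to $1$, and we say that $r$ belongs to this index $j$. Each $k_j$ is odd and less than $v-1$, so it is determined by the prime powers belonging to $j$. If none belongs to $j$, then $k_j=(v-1)/2$. If all do, then $k_j=1$, which we have excluded.

For $v=27$, $243$, $2187$, the number $(v-1)/2$ is a prime power, a contradiction.

For $v=343$ we have $(v-1)/2=9\cdot19$. The sizes are $19$, $153$, $171$, whose product $17\cdot171^2$ is not a square. This contradicts Theorem~\ref{thm-order}.

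For $v=1331$ we have $(v-1)/2=5\cdot7\cdot19$. An index to which only $5$, only $7$ or only $19$ belongs has size $931$, $855$ or $875$, respectively. Either all three of these sizes occur, or one of them occurs together with $665$. In both cases the sum of the sizes exceeds $v$.

For $v=6859$ we have $(v-1)/2=27\cdot127$. Two of the sizes are $4699$ and $3429$, and again the sum exceeds $v$.
\end{proof}

\subsection{Mosaics of three symmetric designs}

Part of Section~\ref{sec-char} does not require a group. A \emph{mosaic} of three symmetric designs \cite{GGP} is a decomposition $J=A_1+A_2+A_3$ of the all-ones matrix of order $v$ into $\{0,1\}$ matrices, where $A_j$ has constant row and column sum $k_j\ge1$ and $A_jA_j^T$ is a linear combination of $I$ and $J$. Every skew Hadamard matrix of order $v+1\ge4$ gives an example, so $v$ need not be a prime power. The following condition takes the place of Theorem~\ref{thm-order}.

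\begin{theorem}\label{thm-mosaic}
Suppose there is a mosaic of three symmetric designs on $v$ points with block sizes $k_1,k_2,k_3$. Then either $v$ is an odd square, or $v\equiv3\pmod4$ and $k_1k_2k_3$ is a square.
\end{theorem}
\begin{proof}
Put $\la_j=k_j(v-k_j)/(v-1)$, define $\mu_{12}$ and $\Delta$ as in Section~\ref{sec-char}, and let $M=A_1A_2^T$. On the subspace of vectors with coordinate sum $0$, we have $A_jA_j^T=A_j^TA_j=\la_jI$ and $A_1+A_2=-A_3$. On this subspace, therefore, $M+M^T=-2\mu_{12}I$ and $MM^T=M^TM=\la_1\la_2I$. Consequently $N=M-M^T$ satisfies $N^2=-\Delta I$ there, by the calculation in Lemma~\ref{lem-U}~(1).

The integer matrix $N$ is skew-symmetric with zero row sums, and has rank $v-1$. Hence $v$ is odd, and the product of the nonzero eigenvalues of $N$ is $\Delta^{(v-1)/2}$. The adjugate of $N$ is a multiple of $J$, so each principal minor of order $v-1$ equals $\Delta^{(v-1)/2}/v$. Such a minor is the square of a Pfaffian. If $v\equiv1\pmod4$, it follows that $v$ is a square. If $v\equiv3\pmod4$, it follows that $\Delta/v$ is a rational square, and hence that $k_1k_2k_3$ is a square.
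\end{proof}

\begin{example}
There is no mosaic of symmetric $(85,21,5)$, $(85,28,9)$ and $(85,36,15)$ designs, because $85\equiv1\pmod4$ is not a square.
\end{example}

\section{Concluding remarks}
\label{sec-conc}

We have shown that the orders of abelian groups containing a GSEDF with three subsets are precisely the prime powers congruent to $3$ modulo $4$, and that the quadratic residues give the only examples in cyclic groups.

We have not shown that every example in a noncyclic $p$-group has skew type. Lemma~\ref{lem-E} holds in every such group, but the polynomial argument of Section~\ref{sec-cyclic} is specific to prime order. The smallest order at which our results leave room for another example is $23^3$, where \eqref{eqn-family} with $s=39$ gives the sizes $3003$, $3081$, $6083$. Must every partition of an abelian group into three difference sets have a part of size~$1$?

\end{document}
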